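# On the holomorphic extension of semibounded representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lawson's Theorem for Banach–Lie groups: every open invariant convex cone on which the operators $\operatorname{ad}x$ have imaginary spectrum determines a complex Olshanski semigroup. We then show that every semibounded representation of a connected locally exponential Lie group is a direct sum of representations which factor through Banach–Lie groups and extend holomorphically to such semigroups. For factor representations one summand suffices. We also settle Zellner's problem on analytic vectors. For locally exponential groups, the analytic vectors of a semibounded representation are those of a single generator. This is false for the Virasoro group, for double extensions of loop groups and for oscillator groups.

**2020 Mathematics Subject Classification.** Primary 22E65; Secondary 22E45, 22A25

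**Keywords.** infinite dimensional Lie group, semibounded representation, Olshanski semigroup, holomorphic extension, analytic vector

## 1. Introduction

Throughout, $G$ is a locally convex Lie group with Lie algebra $\mathfrak g$ and a smooth exponential map; our reference for such groups is [10]. We call $G$ *locally exponential* if $\exp$ is a diffeomorphism near $0$. Banach–Lie groups and gauge groups have this property, and the Virasoro group does not.

Consider a unitary representation $\pi:G\to\mathrm U(\mathcal H)$ whose space $\mathcal H^\infty$ of smooth vectors is dense. We write $\mathrm d\pi$ for the derived representation of $\mathfrak g_{\mathbb C}$ on $\mathcal H^\infty$. For $x\in\mathfrak g$, the closure $\overline{\mathrm d\pi}(x)$ generates $\pi(\exp tx)$, and we omit the bar in exponentials. Put

$$s_\pi(x):=\sup\operatorname{Spec}(i\overline{\mathrm d\pi}(x))=\sup_{v\in\mathcal H^\infty,\ \|v\|=1}\langle i\mathrm d\pi(x)v,v\rangle .$$

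The points near which $s_\pi$ is bounded form an open invariant convex cone $W_\pi$, and $\pi$ is *semibounded* if $W_\pi\ne\emptyset$, see [12]. By [14, Thm. 3.4],

$$\mathcal H^\infty=\mathcal D^\infty(\overline{\mathrm d\pi}(x_0))\qquad\text{for every }x_0\in W_\pi. \tag{1}$$

In finite dimensions the theory of semibounded representations rests on two theorems [7]. Lawson's Theorem [5] turns $G\exp(iW)$ into a complex semigroup whenever $W$ is an open invariant convex cone that is *weakly elliptic*, i.e., $\operatorname{Spec}(\operatorname{ad}w)\subset i\mathbb R$ for $w\in W$. The extension theorem, which goes back to Olshanski [18], continues semibounded representations holomorphically to these semigroups.

In infinite dimensions, the second theorem is available in [6, 21] under the hypothesis that the semigroup exists. Semigroups have been constructed for particular classes: groups with an invariant Banach norm [9], automorphism groups of symmetric domains [8], oscillator groups [21] and the Virasoro group [17]. Lawson's proof depends on local compactness, and the lack of a general existence theorem, even for Banach–Lie groups, is pointed out in [6] and [21].

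Zellner [22] circumvented this difficulty by a local holomorphic extension and obtained dense analytic vectors for Banach–Lie groups. He asked for a version of this result for locally convex groups. He also asked [22, Problem 4.2] whether, for $x_0\in W_\pi$, the spaces

$$\mathcal H^\omega:=\Big\{v\in\mathcal H^\infty:\sum_n\tfrac{\|\mathrm d\pi(x)^nv\|}{n!}<\infty\text{ for all }x\text{ in some }0\text{-neighborhood}\Big\},$$

$$\mathcal H^\omega(x_0):=\Big\{v\in\mathcal H^\infty:\sum_n\tfrac{t^n\|\mathrm d\pi(x_0)^nv\|}{n!}<\infty\text{ for some }t>0\Big\}$$

always coincide.

In Section 2 we prove Lawson's Theorem for all symmetric Banach–Lie algebras, under the same spectral condition as in finite dimensions (Theorem 2.4, Corollary 2.5). Following invariant vector fields in polar coordinates is the classical approach. The new point is that subharmonicity of the spectral radius, a standard tool for Banach algebras [1], can replace compactness.

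In Section 3 we show that local exponentiality forces a Banach type estimate on the Lie bracket in every semibounded representation (Theorem 3.2). As a consequence, $\mathcal H^\omega=\mathcal H^\omega(x_0)$ for all locally exponential groups (Theorem 3.4). The equality fails for each of the three families of groups studied in [22] (Theorems 3.6 and 3.7).

Section 4 combines these results. Up to direct sums, semibounded representations of connected locally exponential groups factor through Banach–Lie groups to which Section 2 applies (Theorem 4.3, Corollary 4.4). No analyticity, completeness or spectral condition is imposed on $G$.

## 2. Olshanski semigroups

### 2.1. General results.

**Definition 2.1.** Let $\mathfrak l$ be a real Banach–Lie algebra with a continuous involutive automorphism $\tau$, and let $\mathfrak l=\mathfrak h\oplus\mathfrak q$ be the decomposition into $\pm1$-eigenspaces. Let $H$ be a Banach–Lie group with Lie algebra $\mathfrak h$. We assume that the adjoint action of $H$ extends to a smooth homomorphism $\operatorname{Ad}:H\to\operatorname{Aut}(\mathfrak l,\tau)$ with derivative $\operatorname{ad}|_{\mathfrak h}$. We do not assume that $\mathfrak l$ is the Lie algebra of a group.

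A subset $C\subset\mathfrak q$ is *weakly hyperbolic* if $\operatorname{Spec}(\operatorname{ad}x)\subset\mathbb R$ for all $x\in C$. Spectra of real operators are those of their complexifications.

In a Banach algebra, a limit of elements with real spectrum need not have real spectrum. Along analytic curves this cannot happen.

**Lemma 2.2.** *Let $T$ be an entire function with values in a complex unital Banach algebra, $I\subset\mathbb R$ a compact interval and $a<b$. If $\operatorname{Spec}T(t)\subset I$ for $a<t<b$, then the same holds for $t=a$ and $t=b$.*

*Proof.* Let $P$ be a polynomial and let $u(z)$ be the spectral radius of $P(T(z))$. By Vesentini's Theorem, $u$ is subharmonic [19, Thm. 6.4.2]. An interval is non-thin at its end points [19, Thm. 3.8.3], which means that $u(b)=\limsup_{t\uparrow b}u(t)$. Hence $|P(\lambda)|\le\max_I|P|$ for all $\lambda\in\operatorname{Spec}T(b)$. Since $I$ is polynomially convex, $\operatorname{Spec}T(b)\subset I$. The point $a$ is treated in the same way. □

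In particular, the closure of a weakly hyperbolic open convex cone $W$ is weakly hyperbolic. To see this, apply the lemma to $\operatorname{ad}(x+tw)$, $0<t<1$, for $x\in\overline W$ and $w\in W$.

Consider the open invariant set

$$\Omega:=\{x\in\mathfrak q:|\operatorname{Im}\lambda|<\pi/2\text{ for all }\lambda\in\operatorname{Spec}(\operatorname{ad}x)\}$$

and the analytic manifold $M:=H\times\Omega$. The group $H$ acts on $M$ from the left and from the right by

$$h'\cdot(h,x):=(h'h,x),\qquad R_{h'}(h,x):=(hh',\operatorname{Ad}(h')^{-1}x).$$

Write tangent vectors at $(h,x)$ as $(h.a,b)$ with $a\in\mathfrak h$ and $b\in\mathfrak q$, and abbreviate $A:=\operatorname{ad}x$. Define

$$\Phi(h,x):=\operatorname{Ad}(h)e^{A},\qquad \kappa^r(h.a,b):=\operatorname{Ad}(h)\Big(a+\frac{e^A-1}{A}b\Big),\qquad\kappa^l:=\Phi^{-1}\kappa^r .$$

The left action preserves $\kappa^l$ and the right action preserves $\kappa^r$.

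Near $(\mathbf 1,0)$, the map $(\exp a,x)\mapsto a*x$ given by the Hausdorff series identifies $\Phi,\kappa^l,\kappa^r$ with the adjoint representation and the two Maurer–Cartan forms of the local group of $\mathfrak l$. Therefore

$$d\kappa^l+\tfrac12[\kappa^l,\kappa^l]=0,\qquad d\Phi=\Phi\operatorname{ad}(\kappa^l)=\operatorname{ad}(\kappa^r)\Phi \tag{2}$$

near $(\mathbf 1,0)$. All terms are analytic in $x\in\mathfrak q$. Analytic continuation and left translation thus show that (2) holds on all of $M$.

Since $\tau A\tau=-A$, even functions of $A$ preserve $\mathfrak q$, and odd functions of $A$ map $\mathfrak q$ into $\mathfrak h$. The $\mathfrak q$-component of $a+\frac{e^A-1}Ab$ is $\frac{\sinh A}{A}b$, and $\frac{\sinh A}A$ is invertible for $x\in\Omega$. So $\kappa^r$ and $\kappa^l$ are isomorphisms $T_mM\to\mathfrak l$ at every point $m$. For $y\in\mathfrak l$, define analytic vector fields $y^r,y^l$ by $\kappa^r(y^r)=\kappa^l(y^l)=y$. Cartan's formula and (2) give

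$$\mathcal L_{y^r}\kappa^l=-[\kappa^l,\Phi^{-1}y]-[\Phi^{-1}y,\kappa^l]=0. \tag{3}$$

For $y\in\mathfrak q$, the integral curves $m(t)=(h(t),x(t))$ of $y^r$ are the solutions of

$$x'=\frac{A}{\sinh A}\,Y,\qquad h^{-1}h'=-\tanh(A/2)\,Y,\qquad\text{where }Y:=\operatorname{Ad}(h)^{-1}y. \tag{4}$$

**Lemma 2.3.** *Let $C\subset\mathfrak q$ be a closed, convex, $\operatorname{Ad}(H)$-invariant, weakly hyperbolic cone. Let $y\in C$ and let $m(t)=(h(t),x(t))$ be an integral curve of $y^r$.*

(a) *We have $x(t)\in\operatorname{Ad}(H)(x(0)+C)$ for all $t\ge0$ for which $m(t)$ is defined.*

(b) *If $m$ maps a bounded open interval $J$ into $H\times C$, then it has limits in $H\times C$ at both end points of $J$.*

*Proof.* (a) Write $z/\sinh z=1+z\varphi(z)$, where $\varphi$ is odd and holomorphic for $|\operatorname{Im}z|<\pi/2$. Then $u:=\varphi(A)Y$ is a curve in $\mathfrak h$, and $x'=Y+[x,u]$. Let $k(t)\in H$ solve $k^{-1}k'=u$ with $k(0)=\mathbf 1$. Then $(\operatorname{Ad}(k)x)'=\operatorname{Ad}(k)Y$, so that

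$$\operatorname{Ad}(k(t))x(t)=x(0)+\int_0^t\operatorname{Ad}(k(s)h(s)^{-1})y\,ds\in x(0)+C .$$

(b) By (2), $\Phi(m(t))=e^{t\operatorname{ad}y}\Phi_0$ for a fixed invertible operator $\Phi_0$. Hence

$$T(t):=\tau\,\Phi(m(t))^{-1}\tau\,\Phi(m(t))=e^{2A(t)}$$

extends to an entire function with invertible values. For $t\in J$ its spectrum is positive. As $T$ and $T^{-1}$ are bounded on $\overline J$, this spectrum lies in a fixed interval $[c^{-1},c]$ with $c\ge1$. By Lemma 2.2 the same is true for all $t\in\overline J$.

The principal logarithm is continuous on the set of operators with spectrum in $\mathbb C\setminus\,]-\infty,0]$. So $A(t)=\frac12\log T(t)$ extends continuously to $\overline J$, and its spectrum is real there. Then $\operatorname{Ad}(h(t))^{-1}=e^{A(t)}\Phi(m(t))^{-1}$ also extends continuously, and so do both right hand sides in (4).

It follows that $x(t)$ has limits at the end points, and these lie in $C$. The curve $h(t)$ has limits as well, because every continuous curve $\overline J\to\mathfrak h$ is the logarithmic derivative of a $C^1$-curve in the Banach–Lie group $H$. □

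**Theorem 2.4.** *Let $C\subset\mathfrak q$ be a closed, convex, $\operatorname{Ad}(H)$-invariant, weakly hyperbolic cone and put $\Gamma_H(C):=H\times C$. For $s=(h,x)$ and $s'$ in $\Gamma_H(C)$, the integral curve $m$ of $x^r$ with $m(0)=s'$ exists for all $t\ge0$ and stays in $\Gamma_H(C)$. Define*

$$ss':=h\cdot m(1),\qquad s^*:=(h^{-1},\operatorname{Ad}(h)x).$$

*Then the following assertions hold:*

(a) *$\Gamma_H(C)$ is an involutive monoid with subgroup $H=H\times\{0\}$. Its multiplication extends analytically to a neighborhood of $\Gamma_H(C)\times\Gamma_H(C)$ in $M\times M$.*

(b) *If $C$ has non-empty interior $W$ in $\mathfrak q$, then $\Gamma_H(W):=H\times W$ is a $*$-invariant ideal.*

(c) *Suppose in addition that $\mathfrak l=\mathfrak h_{\mathbb C}$, that $\tau$ is the complex conjugation and that $H$ acts complex linearly. Then $\Gamma_H(W)$ is a complex manifold for which $\kappa^l$ and $\kappa^r$ are complex linear, the multiplication is holomorphic and the involution is antiholomorphic.*

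We write $\operatorname{Exp}x:=(\mathbf 1,x)$, so that $(h,x)=h\operatorname{Exp}x$.

*Proof.* The curve $m$ stays in $H\times C$ by Lemma 2.3(a), and it exists for all $t\ge0$ by Lemma 2.3(b).

(a) Let $L_s$ be the time-one map of $x^r$ followed by left translation by $h$. By the analytic dependence of flows on initial values and parameters, $(s,s')\mapsto L_s(s')$ is defined and analytic near $\Gamma_H(C)\times\Gamma_H(C)$. Each $L_s$ preserves $\kappa^l$ by (3). It commutes with every $R_{h'}$, since $R_{h'}$ preserves $\kappa^r$ and commutes with the left action. The curve $t\mapsto(\mathbf 1,tx)$ is an integral curve of $x^r$, so $L_s(\mathbf 1,0)=s$. Thus $(\mathbf 1,0)$ is a unit, and $sh'=R_{h'}(s)$.

The maps $L_s\circ L_{s'}$ and $L_{ss'}$ agree at the unit, hence on $H$. For $(h'',x'')\in\Gamma_H(C)$, the curve $t\mapsto(h'',tx'')$, $0\le t\le1$, is an integral curve of $(x'')^l$ in $\Gamma_H(C)$ starting in $H$. Both maps send it to an integral curve of $(x'')^l$, with the same initial point. So they agree at $(h'',x'')$. This proves associativity.

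The differential of the involution is

$$(h.a,b)\mapsto\big(-h^{-1}.\operatorname{Ad}(h)a,\ \operatorname{Ad}(h)(b-Aa)\big).$$

Applying $\kappa^l$ to this vector yields $\operatorname{Ad}(h)\big(-a+\frac{1-e^{-A}}Ab\big)$. Hence the involution pulls $\kappa^l$ back to $-\tau\kappa^r$. For $x\in C$, both $(\operatorname{Exp}(tx)s')^*$ and $s'^*\operatorname{Exp}(tx)$ are therefore integral curves of $x^l$ starting at $s'^*$, so they coincide. The relation $(hs')^*=s'^*h^{-1}$ is immediate from the definitions. Together these give $(ss')^*=s'^*s^*$.

(b) Since $W+C\subset W$, Lemma 2.3(a) shows that $\Gamma_H(W)$ is a left ideal. It is $*$-invariant, hence also a right ideal.

(c) By the Maurer–Cartan equation in (2) and the Frobenius Theorem, $\kappa^l$ is locally the pullback of the Maurer–Cartan form of the local complex group of $\mathfrak l$. The maps realizing this are local diffeomorphisms. They form a holomorphic atlas for which $\kappa^l$ is complex linear, and so is $\kappa^r=\Phi\kappa^l$. The involution is antiholomorphic because $\tau$ is antilinear. Left translations preserve $\kappa^l$, and by the involution right translations preserve $\kappa^r$. So the differential of the multiplication is complex linear. □

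If an ambient group exists, we obtain Lawson's Theorem in its usual form.

**Corollary 2.5.** *Let $L$ be a Banach–Lie group with an involutive automorphism $\tau$, and let $H$ be an open subgroup of $L^\tau$. Assume that $\exp$ is injective on $\mathfrak z(\mathfrak l)\cap\mathfrak q$. Let $\emptyset\neq W\subset\mathfrak q$ be an open, convex, $\operatorname{Ad}(H)$-invariant, weakly hyperbolic cone.*

*Then $H\exp W$ is an open subsemigroup of $L$ with closure $H\exp\overline W$. The polar map $(h,x)\mapsto h\exp x$ is a homeomorphism $H\times\overline W\to H\exp\overline W$ which restricts to an analytic diffeomorphism $H\times W\to H\exp W$.*

*Proof.* The polar map $P:M\to L$ pulls the right Maurer–Cartan form back to $\kappa^r$. So it is a local diffeomorphism, and it is multiplicative on $\Gamma_H(\overline W)$.

If $P(h,x)=P(h',x')$, applying $g\mapsto\tau(g)^{-1}g$ gives $\exp2x=\exp2x'$. Taking the principal logarithm of $e^{2\operatorname{ad}x}=e^{2\operatorname{ad}x'}$ shows that $x-x'$ is central. Then $\exp 2(x-x')=\mathbf 1$, so $x=x'$. Thus $P$ is an open embedding.

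It remains to show that each $s$ in the closure of $S:=H\exp W$ lies in $H\exp\overline W$. Choose $s_n\in S$ with $s_n\to s$, and let $w\in W$. For $t>0$ and large $n$, the element $\exp(tw)ss_n^{-1}$ lies in the open set $S$. Hence $\exp(tw)s\in S$. Now $t\mapsto P^{-1}(\exp(tw)s)$, $0<t<1$, is an integral curve of $w^r$. By Lemma 2.3(b) it has a limit in $H\times\overline W$ as $t\to0$, and $P$ maps this limit to $s$. □

**Remark 2.6.** For $C=\mathfrak q$, the monoid $\Gamma_H(\mathfrak q)$ is a Banach–Lie group with Lie algebra $\mathfrak l$, because $\operatorname{Exp}(-x)$ is inverse to $\operatorname{Exp}x$. In particular, a Banach–Lie group $G$ with $\operatorname{Spec}(\operatorname{ad}x)\subset i\mathbb R$ for all $x\in\mathfrak g$ embeds in a complex Lie group with polar decomposition $G\exp(i\mathfrak g)$. For groups with an invariant norm this is [9, Ex. 6.9].

### 2.2. Application to semibounded representations.

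A $*$-representation $\rho:S\to B(\mathcal H)$ of an involutive semigroup is *non-degenerate* if $\rho(S)\mathcal H$ spans a dense subspace. The following theorem corresponds to results in [6, 11], where the existence of the semigroup is assumed. We include a proof for the semigroups constructed above.

**Theorem 2.7.** *Let $G$ be a Banach–Lie group and $\emptyset\ne W\subset\mathfrak g$ an open, convex, invariant, weakly elliptic cone. Then $S:=\Gamma_G(iW)$ is a complex involutive semigroup, and*

$$\rho(g\operatorname{Exp}(iw))=\pi(g)e^{i\mathrm d\pi(w)}$$

*defines a bijection between the semibounded representations $\pi$ of $G$ with $W\subset W_\pi$ and the non-degenerate holomorphic $*$-representations $\rho$ of $S$.*

*Proof.* The semigroup exists by Theorem 2.4, applied to $C=i\overline W$.

Let $\pi$ be given. Then $\rho$ is locally bounded, since $\|e^{i\mathrm d\pi(w)}\|=e^{s_\pi(w)}$. Fix $v\in\mathcal H^\infty$. By (1), $e^{ir\mathrm d\pi(w)}v\in\mathcal H^\infty$ for $w\in W$ and $r\geq0$. For $z\in\mathfrak g_{\mathbb C}$ and real $\zeta$ we have

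$$\mathrm d\pi(z)e^{\zeta\mathrm d\pi(w)}v=e^{\zeta\mathrm d\pi(w)}\mathrm d\pi(e^{-\zeta\operatorname{ad}w}z)v. \tag{5}$$

After pairing with a smooth vector, both sides are continuous for $\operatorname{Im}\zeta\ge0$ and holomorphic for $\operatorname{Im}\zeta>0$. So (5) holds on the closed upper half plane.

Let $w,w'\in W$. Differentiating $r\mapsto e^{ir\mathrm d\pi(w')}e^{i(1-r)\mathrm d\pi(w)}v$ and using (5), we get

$$e^{i\mathrm d\pi(w')}v-e^{i\mathrm d\pi(w)}v=\int_0^1e^{ir\mathrm d\pi(w')}e^{i(1-r)\mathrm d\pi(w)}\,\mathrm d\pi\big(e^{-i(1-r)\operatorname{ad}w}\,i(w'-w)\big)v\,dr .$$

This formula shows first that $\rho$ is strongly continuous, and then that $\rho(\cdot)v$ has directional derivatives with respect to $w$. The derivatives with respect to $g$ are given by (5) with $\zeta=i$. In both cases the derivative along $\xi\in T_sS$ is

$$\rho(s)\,\mathrm d\pi(\kappa^l(\xi))v. \tag{6}$$

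This expression is continuous in $(s,\xi)$ and complex linear in $\xi$, so $\rho(\cdot)v$ is holomorphic. As $\rho$ is locally bounded and $\mathcal H^\infty$ is dense, $\rho$ is holomorphic in the operator norm [11, Lem. 3.4].

The curve $t\mapsto s\operatorname{Exp}(itw)$ is an integral curve of $(iw)^l$. By (6), the vector $\rho(s\operatorname{Exp}(itw))e^{i(1-t)\mathrm d\pi(w)}v$ is therefore constant for $0\le t\le 1$. This gives $\rho(s\operatorname{Exp}(iw))=\rho(s)e^{i\mathrm d\pi(w)}$. The relations $\rho(sg)=\rho(s)\pi(g)$ and $\rho(s^*)=\rho(s)^*$ follow from the definitions. So $\rho$ is a $*$-representation. It is non-degenerate because $e^{i\mathrm d\pi(w)}$ has dense range.

Conversely, let $\rho$ be given. Since $(gs')^*(gs)=s'^*s$, the rule $\pi(g)\rho(s)v:=\rho(gs)v$ defines a unitary representation. The vectors $u=\rho(s)v$ are smooth for $\pi$. For $w\in W$, holomorphy of $\rho$ shows that $\gamma(r):=\rho(\operatorname{Exp}(irw)s)v$ satisfies $\gamma'=i\mathrm d\pi(w)\gamma$ and $\gamma(0)=u$.

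Apply a spectral projection $Q$ of $\overline{\mathrm d\pi}(w)$ for a bounded set to this equation. We obtain $Q\rho(\operatorname{Exp}(iw))u=e^{i\mathrm d\pi(w)}Qu$. Hence $e^{i\mathrm d\pi(w)}$ is bounded and equals $\rho(\operatorname{Exp}(iw))$. So $s_\pi(w)=\log\|\rho(\operatorname{Exp}(iw))\|$ is continuous on $W$, and $W\subset W_\pi$. The two constructions are thus mutually inverse. □

## 3. Analytic vectors

In this section $\pi$ is a semibounded representation of a locally convex Lie group $G$, and $x_0\in W_\pi$.

### 3.1. General results.

**Definition 3.1.** Choose $c\in\mathbb R$ such that $N:=c\mathbf 1-i\overline{\mathrm d\pi}(x_0)\ge\mathbf 1$, and put

$$\|y\|_N:=\sup\{|\langle\mathrm d\pi(y)v,v\rangle|:v\in\mathcal H^\infty,\ \langle Nv,v\rangle\le1\},\qquad y\in\mathfrak g.$$

Suppose that $s_\pi\le c'$ on $x_0+V$ for a symmetric $0$-neighborhood $V$. Then $\pm i\mathrm d\pi(y)\le N+(c'-c)\mathbf 1$ on $\mathcal H^\infty$ for $y\in V$. So $\|\cdot\|_N$ is a continuous seminorm.

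It follows that the operator $N'$ obtained from any other choice of $x_0$ and $c$ satisfies

$$\varepsilon N\le N'\le\varepsilon^{-1}N\quad\text{as forms on }\mathcal H^\infty,\text{ for some }\varepsilon>0. \tag{7}$$

In particular $\|\cdot\|_N$ and $\|\cdot\|_{N'}$ are equivalent. By (1), $\mathcal H^\infty=\mathcal D^\infty(N)$ is invariant under $N^{\pm1/2}$. The operator $B(y):=N^{-1/2}\mathrm d\pi(y)N^{-1/2}$ extends to a bounded operator of norm $\|y\|_N$.

The Fourier argument in the next proof is related to a phenomenon of local spectral theory: for generalized scalar operators, spectral subspaces can be described by intersections of ranges [3].

**Theorem 3.2.** *If $G$ is locally exponential, then there is a continuous seminorm $p$ on $\mathfrak g$ such that*

$$\|[x,y]\|_N\le p(x)\,\|y\|_N\qquad\text{for all }x,y\in\mathfrak g. \tag{8}$$

*Proof.* Let $U$ be an open convex $0$-neighborhood on which $\exp$ is a diffeomorphism. By (7) we may replace $x_0$ by a positive multiple and assume $x_0\in U$. Choose an absolutely convex $0$-neighborhood $V$ with $x_0+V\subset U$ and $\|x\|_N\le\frac12$ for $x\in V$.

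Fix $w\in x_0+V$, and fix $v\in\mathcal H^\infty$ with $\langle Nv,v\rangle\le1$. The operator $N_w:=c\mathbf 1-i\mathrm d\pi(w)$ satisfies $\frac12N\le N_w\le\frac32N$ and commutes with $\pi(\exp sw)$. Therefore the functions

$$f_y(s):=\langle\mathrm d\pi(\operatorname{Ad}(\exp sw)y)v,v\rangle,\qquad s\in\mathbb R,$$

satisfy $\|f_y\|_\infty\le3\|y\|_N$. We claim that the Fourier transform of $f_y$ is supported in $[-2\pi,2\pi]$.

The logarithmic derivative of $\exp$ at $x$ is $K(x)=\int_0^1\operatorname{Ad}(\exp(-rx))\,dr$ [10, Prop. II.5.7]. It is invertible for $x\in U$, and $(x,y)\mapsto K(x)^{-1}y$ is continuous. So $y_t:=K(tw)^{-2}y$, $0\le t\le1$, is a continuous curve, and the functions $f_{y_t}$ are uniformly bounded. With $k_t:=t^{-1}\chi_{[0,t]}$, the equation $y=K(tw)^2y_t$ gives

$$f_y=k_t*k_t*f_{y_t}\qquad\text{for }0<t\le1 .$$

The function $\widehat{k_t}(\xi)=\int_0^1e^{-irt\xi}\,dr$ vanishes at $\pm2\pi/t$, and its derivative is bounded by $1$.

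Let $\phi$ be a Schwartz function such that $\widehat\phi$ has compact support in $\{|\xi|>2\pi\}$. Choose $\psi\in C_c^\infty(]-1,1[)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)=1$. For small $\varepsilon>0$ write $\phi=\sum_j\phi_j$, where $\widehat{\phi_j}(\xi)=\widehat\phi(\xi)\psi(\xi/\varepsilon-j)$. There are $O(\varepsilon^{-1})$ non-zero terms, and each of them has $|j\varepsilon|\geq2\pi$. For these $j$ put

$$t_j:=\frac{2\pi}{|j\varepsilon|}\in\,]0,1],\qquad u_j:=\phi_j*k_{t_j}*k_{t_j}.$$

Then $\widehat{u_j}$ is supported in $[j\varepsilon-\varepsilon,j\varepsilon+\varepsilon]$, and $|\widehat{k_{t_j}}|\le\varepsilon$ on this interval. So $\widehat{u_j}=O(\varepsilon^2)$ and $\widehat{u_j}'=O(\varepsilon)$, uniformly in $j$. The Carlson–Beurling inequality $\|u\|_1^2\le\mathrm{const}\cdot\|\widehat u\|_2\|\widehat u'\|_2$ now gives $\|u_j\|_1=O(\varepsilon^2)$. Consequently

$$\|\phi*f_y\|_\infty\le\sum_j\|u_j\|_1\,\|f_{y_{t_j}}\|_\infty=O(\varepsilon).$$

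Letting $\varepsilon\to0$ shows $\phi*f_y=0$, which proves the claim.

Bernstein's inequality yields

$$|\langle\mathrm d\pi([w,y])v,v\rangle|=|f_y'(0)|\le2\pi\|f_y\|_\infty\le6\pi\|y\|_N .$$

Using this for $w=x_0+x$ and for $w=x_0$, we get $\|[x,y]\|_N\le12\pi\|y\|_N$ for all $x\in V$. This implies (8). □

The next lemma is an estimate of Ovsyannikov type. Similar scales of spaces are used in [4].

**Lemma 3.3.** *Let $r>0$ and assume that*

$$q(y):=\sum_{n\ge0}\frac{r^n}{n!}\|(\operatorname{ad}x_0)^ny\|_N$$

*is finite for all $y\in\mathfrak g$. Then, for $0\le s<t\le r$ and $v\in\mathcal D(e^{tN})$,*

$$\|e^{sN}\mathrm d\pi(y)v\|\le\frac{q(y)}{e\,(t-s)}\|e^{tN}v\|, \tag{9}$$

$$\|\mathrm d\pi(y_1)\cdots\mathrm d\pi(y_n)v\|\le n!\,t^{-n}q(y_1)\cdots q(y_n)\,\|e^{tN}v\|. \tag{10}$$

*Proof.* Put $m:=(s+t)/2$ and $\delta:=(t-s)/2$, and let $P_k$ be the spectral projection of $N$ for $[1,k]$. On $\mathcal H^\infty$ we have $[N,B(y)]=-iB([x_0,y])$. Hence

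$$e^{mN}P_kB(y)P_ke^{-mN}=\sum_n\frac{(-im)^n}{n!}P_kB((\operatorname{ad}x_0)^ny)P_k$$

has norm at most $q(y)$. Letting $k\to\infty$, we see that $e^{mN}B(y)e^{-mN}$ is everywhere defined with norm at most $q(y)$. Now

$$e^{sN}\mathrm d\pi(y)v=(N^{1/2}e^{-\delta N})\,(e^{mN}B(y)e^{-mN})\,(N^{1/2}e^{-\delta N})\,e^{tN}v,$$

and $\|N^{1/2}e^{-\delta N}\|^2\le(2e\delta)^{-1}$. This proves (9). For (10), apply (9) $n$ times with steps of length $t/n$ and use $(n/e)^n\le n!$. □

**Theorem 3.4.** *Suppose that $G$ is locally exponential, or that $G$ is an analytic Lie group with analytic exponential map. Then, for every semibounded representation $\pi$ and every $x_0\in W_\pi$,*

$$\mathcal H^\omega=\mathcal H^\omega(x_0)=\bigcup_{t>0}e^{it\mathrm d\pi(x_0)}\mathcal H .$$

*For each $t>0$, the map $y\mapsto\pi(\exp y)e^{it\mathrm d\pi(x_0)}\in B(\mathcal H)$ is analytic near $0$.*

*Proof.* We first show that $q$ is a continuous seminorm for some $r>0$. If $G$ is locally exponential, then $q\le e^{rp(x_0)}\|\cdot\|_N$ by (8).

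In the analytic case, $(\zeta,y)\mapsto\operatorname{Ad}(\exp\zeta x_0)y$ extends holomorphically to a neighborhood of $(0,0)$ in $\mathbb C\times\mathfrak g_{\mathbb C}$. The complexified seminorm $\|\cdot\|_N$ is bounded on the image of some set $\{|\zeta|\le2r\}\times V$, where $V$ is a $0$-neighborhood. By Cauchy's estimates, $q$ is bounded on $V\cap\mathfrak g$.

The inclusion $\mathcal H^\omega\subset\mathcal H^\omega(x_0)$ is trivial, and $\mathcal H^\omega(x_0)=\bigcup_{0<t\le r}e^{-tN}\mathcal H$ by the Spectral Theorem. By (10), the series $\sum_n\frac1{n!}\mathrm d\pi(y)^ne^{-tN}$ converges absolutely in $B(\mathcal H)$ for $q(y)<t\leq r$. So $e^{-tN}\mathcal H\subset\mathcal H^\omega$, and the sum of the series is $\pi(\exp y)e^{-tN}$.

The multilinear estimate (10) also shows that the series defines a holomorphic function of $y+iy'$ for $q(y)+q(y')<t$. For $t>r$, multiply on the right by $e^{-(t-r)N}$. □

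For the counterexamples we need a necessary condition. For $v\in\mathcal H^\infty$ put $\lambda_v(y):=\langle\mathrm d\pi(y)v,v\rangle$. Note that $\mathcal H^\omega$ is a $\pi(G)$-invariant subspace.

**Lemma 3.5.** (a) *For $v\in\mathcal H^\omega$, $g\in G$ and $y\in\mathfrak g$, the function $t\mapsto\lambda_v(\operatorname{Ad}(g\exp tx_0)y)$ is analytic on $\mathbb R$.*

(b) *If $\lambda_v(y)=0$ for all $v\in\mathcal H^\omega$, then $\mathrm d\pi(y)\mathcal H^\omega=\{0\}$.*

*Proof.* (a) The vector $u:=\pi(g)^{-1}v$ lies in $\mathcal H^\omega$, hence in $\mathcal D(e^{rN})$ for some $r>0$. So the curve $u(t):=N^{1/2}e^{-itN}u$ is analytic. The function in question is $\langle B(y)u(t),u(t)\rangle$.

(b) By polarization, $\mathrm d\pi(y)\mathcal H^\omega$ is orthogonal to $\mathcal H^\omega$. By invariance, it lies in the closure of $\mathcal H^\omega$. □

### 3.2. Application to loop groups and the Virasoro group.

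Let $G$ be either the double extension $\widehat{\mathcal L}(K)$ of the smooth loop group of a 1-connected simple compact Lie group $K$, or the Virasoro group; see [22, Defs. 2.13 and 2.17]. Let $\mathfrak m$ be $C^\infty(S^1,\mathfrak k)$ in the first case and the Lie algebra of vector fields on $S^1$ in the second. Let $\mathfrak n=\mathbb R\oplus_\omega\mathfrak m\subset\mathfrak g$ be the corresponding central extension. Its commutator algebra is dense in $\mathfrak n$.

By [22, Prop. 2.15, Thms. 2.16 and 2.18], every continuous positive energy representation $\pi$ of $G$ is semibounded. Moreover $W_\pi$ contains an element $x_0$ such that $\operatorname{Ad}(\exp\mathbb Rx_0)$ acts on $\mathfrak m=\mathfrak n/\mathbb R$ as the group of rigid rotations.

**Theorem 3.6.** *Every continuous positive energy representation $\pi$ of $G$ satisfies $\mathrm d\pi(\mathfrak n)\mathcal H^\omega=\{0\}$. If $\mathrm d\pi(\mathfrak n)\ne\{0\}$, then $\mathcal H^\omega\ne\mathcal H^\omega(x_0)$. If in addition $\pi$ is irreducible, then $\mathcal H^\omega=\{0\}$.*

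*Proof.* Let $v\in\mathcal H^\omega$, and let $x\in\mathfrak m$ vanish on an open arc $I$. For $s\in\mathbb R$ consider

$$\mu:=\lambda_v\circ\operatorname{Ad}(\exp sx)-\lambda_v .$$

This functional vanishes on the center of $\mathfrak n$ and on all elements of $\mathfrak m$ supported in $I$, because these commute with $x$.

Let $y\in\mathfrak m$ be supported in an arc shorter than $I$. The function $t\mapsto\mu(\operatorname{Ad}(\exp tx_0)y)$ is analytic by Lemma 3.5(a), and it vanishes on an interval. Hence $\mu(y)=0$. A partition of unity now shows that $\mu|_{\mathfrak n}=0$.

Differentiating with respect to $s$ gives $\lambda_v([x,\mathfrak n])=\{0\}$. The elements $x$ considered here span $\mathfrak m$. So $\lambda_v$ vanishes on $[\mathfrak n,\mathfrak n]$, and by continuity on $\mathfrak n$. Lemma 3.5(b) gives the first assertion. The others follow because $\mathcal H^\omega(x_0)$ is dense and $\mathcal H^\omega$ is invariant. □

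The rotations are essential here. For the loop group alone, analytic vectors do exist [20, Ch. II].

### 3.3. Application to oscillator groups.

Let $A\geq0$ be an injective self-adjoint operator, $V_A:=\mathcal D^\infty(A)$, $\omega_A(u,y):=\operatorname{Im}\langle Au,y\rangle$ and $\gamma(t):=e^{itA}$. The *standard oscillator group* is $G_A=\operatorname{Heis}(V_A,\omega_A)\rtimes_\gamma\mathbb R$, see [15, 22]. We write $\mathbf c=(1,0,0)$ for the central element of its Lie algebra. If $A$ is bounded, then $G_A$ is a Banach–Lie group and Theorem 3.4 applies.

**Theorem 3.7.** *If $A$ is unbounded, then every semibounded representation of $G_A$ satisfies $\mathrm d\pi(\mathbf c)\mathcal H^\omega=\{0\}$. In particular, $\mathcal H^\omega=\{0\}$ if $\mathbf c$ acts by a non-zero scalar.*

*Proof.* The open set $W_\pi$ contains an element $x_0=(z,f,s)$ with $s\ne0$. Modulo $\mathbb R\mathbf c$, the operator $\operatorname{Ad}(\exp tx_0)$ acts on $V_A$ by $\gamma(st)$.

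Let $v\in\mathcal H^\omega$ and $u\in V_A$. On the Heisenberg algebra, $\lambda_v\circ\operatorname{Ad}(\exp u)-\lambda_v$ is the functional $(z',y)\mapsto\lambda_v(\mathbf c)\,\omega_A(u,y)$. Suppose that $\lambda_v(\mathbf c)\ne0$. Lemma 3.5(a), applied to $y=u$ and to $y=iu$, then shows that $t\mapsto\langle Au,e^{itA}u\rangle$ is analytic. A positive measure with analytic Fourier transform has an exponential moment. So every $u\in V_A$ lies in $\mathcal D(e^{\varepsilon A})$ for some $\varepsilon>0$.

Since $A$ is unbounded, there are integers $n_1<n_2<\cdots$ and unit vectors $u_k$ in the spectral subspaces of $A$ for $[n_k,n_k+1[$. The vector $u=\sum_ke^{-\sqrt{n_k}}u_k$ lies in $V_A$ but in no $\mathcal D(e^{\varepsilon A})$. This contradiction shows $\lambda_v(\mathbf c)=0$, and Lemma 3.5(b) completes the proof. □

## 4. Reduction to Banach–Lie groups

In this section $G$ is connected and locally exponential, and $\pi$ is semibounded. We keep $x_0$ and $N$ from Definition 3.1.

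**Definition 4.1.** Let $\mathcal H_k$ be the spectral subspace of $N$ for $[1,k]$. We say that $\pi$ is *generated in bounded energy* if $\pi(G)\mathcal H_k$ spans a dense subspace for some $k\in\mathbb N$.

**Lemma 4.2.** *The representation $\pi$ is a countable direct sum of subrepresentations generated in bounded energy. If $\pi$ is a factor representation, it is itself generated in bounded energy.*

*Proof.* Let $\mathcal K_k$ be the closed span of $\pi(G)\mathcal H_k$, and put $\mathcal K_0:=\{0\}$. These spaces increase and have dense union. They are invariant under $\pi(G)$ and under its commutant, so their projections lie in the center of $\pi(G)''$. This proves the second assertion. For the first, note that $\mathcal K_k\ominus\mathcal K_{k-1}$ is generated by its intersection with $\mathcal H_k$. □

Completing a Lie algebra in a norm derived from positivity is an idea used for oscillator algebras in [15]. The integration by analytic vectors below follows [13, 16].

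**Theorem 4.3.** *Let $\pi$ be generated in bounded energy. Then there exist a connected Banach–Lie group $\widehat G$, a smooth homomorphism $\iota:G\to\widehat G$ with dense image and an injective semibounded representation $\widehat\pi$ of $\widehat G$ such that:*

(a) *$\pi=\widehat\pi\circ\iota$, and the differential of $\iota$ maps $W_\pi$ into $W_{\widehat\pi}$.*

(b) *For every $w\in W_{\widehat\pi}$, the group $e^{\mathbb R\operatorname{ad}w}$ is norm bounded. In particular, $W_{\widehat\pi}$ is weakly elliptic.*

*Proof.* *Step 1: The Lie algebra.* By (8), Lemma 3.3 applies with $r=1$ and $q\le C\|\cdot\|_N$, where $C:=e^{p(x_0)}$. Consider the Fréchet space

$$\mathcal D:=\bigcap_{0\le t<1}\mathcal D(e^{tN})\subset\mathcal H^\infty$$

with the norms $\|e^{tN}v\|$. By (9), each $\mathrm d\pi(y)$ restricts to a continuous operator on $\mathcal D$.

For a skew-symmetric operator $X$ on $\mathcal D$, define $\|X\|_N$ as in Definition 3.1, with $v$ running through $\mathcal D$. Since $\mathcal D$ is a core for $N^{1/2}$, we have $\|\mathrm d\pi(y)\|_N=\|y\|_N$.

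By (9), every $\|\cdot\|_N$-Cauchy sequence in $\mathrm d\pi(\mathfrak g)$ converges pointwise on the Fréchet space $\mathcal D$. The limits form a Banach space $(E,\|\cdot\|_N)$ of skew-symmetric operators on $\mathcal D$, in which $\mathrm d\pi(\mathfrak g)$ is dense. The estimates (9) and (10) hold on $\mathcal D$ for elements of $E$, with $q$ replaced by $C\|\cdot\|_N$ and $t<1$. In particular, $X_nY_nv\to XYv$ whenever $X_n\to X$ and $Y_n\to Y$ in $E$.

Let $\mathfrak b$ be the set of all $X\in E$ for which $\operatorname{ad}_EX:=[X,\cdot\,]$ is a bounded operator $E\to E$. Give it the norm

$$\|X\|:=\|X\|_N+\|\operatorname{ad}_EX\|.$$

By the Jacobi identity, $\mathfrak b$ is a Lie algebra with $\|[X,Y]\|\le2\|X\|\|Y\|$. The continuity of products just noted shows that $\mathfrak b$ is complete. Together with (8), it also shows that $\mathrm d\pi$ maps $\mathfrak g$ into $\mathfrak b$, with $\|\mathrm d\pi(x)\|\le\|x\|_N+p(x)$. Let $\widehat{\mathfrak g}$ be the closure of $\mathrm d\pi(\mathfrak g)$ in $\mathfrak b$.

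*Step 2: The local group.* For $X_1,\dots,X_n\in\widehat{\mathfrak g}$ and $v\in\mathcal D$, estimate (10) with $t=\frac12$ reads

$$\|X_1\cdots X_nv\|\le n!\,(2C)^n\|X_1\|\cdots\|X_n\|\,\|e^{N/2}v\|. \tag{11}$$

By Nelson's Theorem [16], every $X\in\widehat{\mathfrak g}$ is essentially skew-adjoint. Put $U(X):=e^{\overline X}$. For $2C\|X\|<1$ we have $U(X)v=\sum_nX^nv/n!$ on $\mathcal D$.

Let $X*Y=\sum_{m\geq1}Z_m$ be the Hausdorff series, with $Z_m$ homogeneous of degree $m$. For $X,Y$ in a sufficiently small ball, both $\|X\|+\|Y\|$ and $\sum_m\|Z_m\|$ are less than $(2C)^{-1}$. By (11), the series

$$\sum_{a,b}\frac{X^aY^bv}{a!\,b!}\qquad\text{and}\qquad\sum_n\frac1{n!}\sum_{m_1,\dots,m_n}Z_{m_1}\cdots Z_{m_n}v$$

then converge absolutely. By the formal identity $e^Xe^Y=e^{X*Y}$ they have the same homogeneous parts, hence the same sum.

The second sum is $U(X*Y)v$. The inner product of the first sum with $u\in\mathcal D$ is $\langle U(Y)v,U(-X)u\rangle$. Therefore

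$$U(X)U(Y)=U(X*Y)\qquad\text{for all small }X,Y\in\widehat{\mathfrak g}. \tag{12}$$

*Step 3: The map $U$ is injective near $0$.* By (12) it suffices to show that $U(Z)=\mathbf 1$ implies $Z=0$ for small $Z$. For $Y\in\widehat{\mathfrak g}$ and small $t$,

$$U(tY)=U(Z)U(tY)U(-Z)=U(te^{\operatorname{ad}Z}Y).$$

Differentiating on $\mathcal D$ gives $e^{\operatorname{ad}Z}=\mathbf 1$. As $Z$ is small, $\operatorname{ad}Z=0$. By (12), the group $U(\mathbb RZ)$ then commutes with $U(\widehat{\mathfrak g})$.

We have $\pi(\exp y)=U(\mathrm d\pi(y))$, and $\exp\mathfrak g$ generates $G$. So $U(\mathbb RZ)$ commutes with $\pi(G)$ and with the spectral projections of $N$.

Choose $k$ as in Definition 4.1. Then $Z$ preserves $\mathcal H_k\subset\mathcal D$, and its restriction to $\mathcal H_k$ has norm at most $k\|Z\|_N$. If $k\|Z\|<2\pi$, the equation $U(Z)=\mathbf 1$ forces $Z|_{\mathcal H_k}=0$. Hence $U(\mathbb RZ)$ fixes the total set $\pi(G)\mathcal H_k$ pointwise, and $Z=0$.

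*Step 4: The group.* Let $\widehat G\subset\mathrm U(\mathcal H)$ be the subgroup generated by $U(\widehat{\mathfrak g})$. It is also generated by the image of any $0$-neighborhood. By Steps 2 and 3 and the local description of Lie groups [2, Ch. III, §1.9], it is a connected Banach–Lie group with Lie algebra $\widehat{\mathfrak g}$ and exponential map $U$.

Let $\widehat\pi$ be the inclusion map, and let $\iota$ be $\pi$ regarded as a map into $\widehat G$. In exponential charts, $\iota$ is the continuous linear map $\mathrm d\pi:\mathfrak g\to\widehat{\mathfrak g}$. So $\iota$ is smooth and has dense image. By (11), the vectors in $\mathcal D$ have analytic orbit maps under $\widehat G$, so $\widehat\pi$ is smooth.

Let $w\in W_\pi$. By (7), $c'\mathbf 1-i\mathrm d\pi(w)\ge\varepsilon N$ for some $c'\in\mathbb R$ and $\varepsilon>0$. Hence $i(\mathrm d\pi(w)+X)\le c'\mathbf 1$ on $\mathcal D$ whenever $\|X\|\le\varepsilon$. Since $\mathcal D$ is a core for these operators, $\mathrm d\pi(w)\in W_{\widehat\pi}$. Thus $\widehat\pi$ is semibounded and (a) holds.

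*Step 5: Proof of* (b). Apply Definition 3.1 to $\widehat\pi$. The base point $\mathrm d\pi(x_0)$ gives the norm $\|\cdot\|_N$ of $E$. A base point $w\in W_{\widehat\pi}$ gives an equivalent norm, and that norm is invariant under $e^{t\operatorname{ad}w}$.

Since $\widehat{\mathfrak g}$ is dense in $E$, there is $C'\geq1$ with $\|e^{t\operatorname{ad}_Ew}\|\le C'$ for all $t\in\mathbb R$. Furthermore,

$$\operatorname{ad}_E(e^{t\operatorname{ad}w}X)=e^{t\operatorname{ad}_Ew}\,(\operatorname{ad}_EX)\,e^{-t\operatorname{ad}_Ew}.$$

Hence $\|e^{t\operatorname{ad}w}X\|\le C'^2\|X\|$ for all $X\in\widehat{\mathfrak g}$ and $t\in\mathbb R$. □

Combining Lemma 4.2 with Theorems 4.3 and 2.7 gives the main result.

**Corollary 4.4.** *Every semibounded representation of a connected locally exponential Lie group $G$ is a countable direct sum of representations $\widehat\pi\circ\iota$ of the following form. The map $\iota:G\to\widehat G$ is a smooth homomorphism with dense image into a Banach–Lie group, and $\widehat\pi$ is a semibounded representation of $\widehat G$ which extends to a holomorphic $*$-representation*

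$$\Gamma_{\widehat G}(iW_{\widehat\pi})\to B(\mathcal H_{\widehat\pi}),\qquad g\operatorname{Exp}(iw)\mapsto\widehat\pi(g)e^{i\mathrm d\widehat\pi(w)},$$

*of a complex Olshanski semigroup. For factor representations, and in particular for irreducible ones, a single summand suffices.*

**Remark 4.5.** (a) Local exponentiality cannot be omitted. The representations in Corollary 4.4 have dense analytic vectors by Theorem 3.4, whereas Theorems 3.6 and 3.7 give semibounded representations with $\mathcal H^\omega=\{0\}$.

(b) Even for a Banach–Lie group $G$, the passage to $\widehat G$ may be needed to obtain a weakly elliptic cone. Let $V$ be the disc algebra of $\{|\zeta|\le3\}$ and put

$$\omega(f,g):=\operatorname{Im}\int_1^2\zeta f(\zeta)\overline{g(\zeta)}\,d\zeta,\qquad(\gamma(t)f)(\zeta):=e^{it\zeta}f(\zeta).$$

Restriction to $[1,2]$ maps the Banach–Lie group $G=\operatorname{Heis}(V,\omega)\rtimes_\gamma\mathbb R$ into $G_A$, where $A$ is multiplication by $\zeta$ on $L^2([1,2])$. The Fock representation of $G_A$ pulls back to a semibounded representation of $G$. For $s\ne0$, however, the spectrum of $\operatorname{ad}(z,f,s)$ contains the disc of radius $3|s|$. So no non-empty open cone in $\mathfrak g$ is weakly elliptic.

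## 5. Open problems

The decomposition in Lemma 4.2 is used only in Step 3 of Theorem 4.3, where it keeps the kernel of $U$ discrete in the center of $\widehat{\mathfrak g}$. Steps 1 and 2 work for every semibounded representation. We do not know whether a different completion would make the decomposition unnecessary.

**Problem 5.1.** *Does every semibounded representation of a connected locally exponential Lie group factor through a semibounded representation of a single Banach–Lie group?*

The Virasoro group and the oscillator groups have complex semigroups [17, 21], although Section 3 shows that they are not covered by Corollary 4.4. For these groups the operators $\operatorname{ad}x$ are unbounded, and (4) is no longer an ordinary differential equation in a Banach space.

**Problem 5.2.** *Find a class of Fréchet–Lie groups, containing the Virasoro group, double extensions of loop groups and standard oscillator groups, for which an analogue of Theorem 2.4 holds on open cones.*
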